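\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
{\theorembodyfont{\itshape}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}}
{\theorembodyfont{\upshape}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Facts}[Lemma]{Facts}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Examples}[Lemma]{Examples}}
\newenvironment{Proof}{\noindent\textbf{Proof:} }{\hspace*{\fill}$\square$\medskip}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BS}{\mathbf{S}}
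\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Ado's theorem over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Ado and Iwasawa, a finite dimensional Lie algebra over a field is an algebra of matrices. We ask whether this remains true for Lie algebras which are finitely generated projective over a commutative ring. We prove that it does over every integral domain and every reduced noetherian ring, and that it fails over every noetherian $\Q$-algebra with an embedded prime. A generically reduced noetherian $\Q$-algebra therefore satisfies Ado's theorem if and only if it is reduced. Faithful modules which are only required to be finitely generated exist over every noetherian ring. The proofs rest on a suitable choice of a class of test modules over the enveloping algebra.
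\end{abstract}

\section*{Introduction}

A finite dimensional Lie algebra $\g$ over a field has a faithful finite dimensional module. This is due to Ado \cite{Ado} in characteristic zero and to Iwasawa \cite{Iwa} in characteristic $p$. Equivalently, Sweedler's finite dual $U(\g)^\circ$ of the enveloping algebra separates the points of $\g$.

Now let $R$ be a commutative ring, and let $\g$ be a Lie algebra which is finitely generated projective as an $R$-module. Such a $\g$ embeds into $U(\g)$, and one asks whether it embeds into some $\gl_n(R)$. Churkin and Weigel proved this for principal ideal domains (see \cite{Wei}, and \cite{Zoz} for the history and a bound on $n$). In prime characteristic one has Jacobson's method of central $p$-polynomials \cite{Jac}. In characteristic zero we know of no earlier result covering all integral domains, and of no earlier counterexample over any ring.

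Over a principal ideal domain one may pass freely to submodules and to torsion-free quotients, since these are free again. Over a general ring this is impossible, and the centre, the radical and the nilradical of $\g$ need not be projective. We get around this by choosing a suitable class of test objects. Similarly, Porst and Street \cite{PS} construct a Sweedler dual from any class $\BS$ of test objects, and they treat the choice of $\BS$ as part of the problem. Our test objects are the iterated extensions of tensor powers of the adjoint module and its dual. These always have projective forms over $R$, and the work lies in showing that there are enough of them.

Our results are the following.
\begin{enumerate}
\item Over any field, $\g$ has a faithful module which is filtered by tensor powers of $\g$ and $\g^\ast$.
\item If $R$ is reduced with finitely many minimal primes, for instance an integral domain, then $\g$ embeds into some $\gl_n(R)$.
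\item If $R$ is noetherian and has an embedded prime of residue characteristic zero, then there is a Lie algebra, free of rank six, which embeds into no $\gl_n(R)$. So Ado's theorem is false for commutative rings in general.
\item If $R$ is any noetherian ring, then $\g$ has a faithful module which is finitely generated over $R$.
\end{enumerate}
Items 2 and 3 determine the generically reduced noetherian $\Q$-algebras over which Ado's theorem holds. We do not obtain a classification of all rings. In particular, embeddability into $\gl_n(R)$ over non-reduced artinian $\Q$-algebras is left open.

Several ingredients are not ours. We use Ado's theorem over a field. The passage from characters to duals in Lemma~\ref{lem:D} is the observability argument of \cite{BHM}. Lemma~\ref{lem:efface} refines a vanishing property of representative functions which goes back to Hochschild (see \cite{Hoc}, \cite{Fel}). Clearing denominators by a diagonal conjugation is folklore. The algebra in item 3 is in the spirit of the families of Lie algebras without a separated family of Lie groups studied by Douady and Lazard \cite{DL} and by Coppersmith \cite{Cop}.

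Section~\ref{sec:prel} introduces the test class and lists the results we quote. Section~\ref{sec:field} is concerned with fields and proves item 1. Section~\ref{sec:rings} contains two constructions of modules over a ring and one obstruction. These are combined in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Lie lattices and Sweedler duals}

Throughout, $R$ is a commutative ring. A \emph{Lie lattice} is a Lie algebra $\g$ over $R$ which is finitely generated projective as an $R$-module. We write $\g_A=\g\ot_RA$ for an $R$-algebra $A$. A $\g$-module $V$ is \emph{finite} if it is finitely generated over $R$, and \emph{dualizable} if it is finitely generated projective over $R$. It is \emph{faithful} if $\g\to\End_R(V)$ is injective. By adding a complement with trivial action one sees that $\g$ has a faithful dualizable module if and only if it embeds into some $\gl_n(R)$.

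For an $R$-algebra $U$ and a class $\BS$ of $R$-modules, the Sweedler functor of \cite{PS} assigns to $U$ the sum of the images of the maps $f^\ast\colon K^\ast\to U^\ast$. Here $f\colon U\to K$ runs over the algebra morphisms whose codomain lies in $\BS$. We write $U^\circ$ for this sum when $\BS$ consists of the finitely generated projective modules.

\begin{Remark}\label{rem:dict}
An element of $U(\g)$ is annihilated by $U(\g)^\circ$ if and only if it acts as zero on every dualizable $\g$-module. Indeed, $K^\ast$ separates the points of $K$, each $K$ is a dualizable module, and each dualizable module $V$ gives a morphism into $K=\End_R(V)$.
\end{Remark}

We shall test with a smaller supply of modules. For $a,b\geq0$ put
\[
T^{a,b}=T^{a,b}(\g)=\g^{\ot a}\ot(\g^\ast)^{\ot b}.
\]
These modules are dualizable, and their formation commutes with base change.

\begin{Definition}
Let $\g$ be a finite dimensional Lie algebra over a field.
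\begin{enumerate}
\item A module is \emph{tensorial} if it has a finite filtration all of whose quotients are of the form $T^{a,b}$.
\item A module is \emph{subtensorial} if it embeds into a tensorial module.
\item $\BC(\g)$ is the category of finite dimensional modules all of whose composition factors are subquotients of modules $T^{a,b}$.
\end{enumerate}
\end{Definition}

Tensorial modules are closed under finite sums, tensor products, duals and extensions. Subtensorial modules are closed under submodules, finite sums, tensor products and exterior powers, but it is not clear that they are closed under duals. The category $\BC(\g)$ is closed under subquotients, extensions, tensor products and duals.

\begin{Remark}\label{rem:scalars}
Let $F'/F$ be a finite field extension. As a $\g$-module, $T^{a,b}(\g_{F'})$ is a sum of copies of $T^{a,b}(\g)$. So restriction of scalars preserves tensorial modules and maps $\BC(\g_{F'})$ into $\BC(\g)$. Moreover, any finite collection of modules, filtrations and maps over the algebraic closure of $F$ is defined over some such $F'$.
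\end{Remark}

\subsection{Quoted results}

Besides the theorems of Ado and of Poincar\'e--Birkhoff--Witt (PBW), we use the following. In items 1--3 the ground field is algebraically closed.

\begin{Facts}\label{facts}
\begin{enumerate}
\item If $H$ is a closed subgroup scheme of $\GL(W)$, then every finite dimensional $H$-module is a subquotient of a finite sum of modules $W^{\ot a}\ot(W^\ast)^{\ot b}$ \cite[3.5]{Wat}.
\item In characteristic zero, a Lie subalgebra $\mathfrak h\subset\gl(W)$ has a \emph{hull} $H$, the smallest algebraic subgroup of $\GL(W)$ whose Lie algebra contains $\mathfrak h$. It is connected. In any $H$-module, $H$ and $\mathfrak h$ have the same stable subspaces and the same invariant vectors. A morphism of algebraic groups maps $H$ onto the hull of the image of $\mathfrak h$. Finally, $H$ is the semidirect product of its unipotent radical $H_u$ and a reductive subgroup \cite{Hoc}.
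\item In characteristic $p$, a restricted subalgebra $P\subset\gl(W)$ is the Lie algebra of an infinitesimal subgroup scheme of $\GL(W)$ whose modules are the modules over the restricted enveloping algebra $u(P)$. The algebra $u(P)$ is self-injective \cite[I.8, I.9]{Jan}.
\item Let $I$ be an ideal of a noetherian ring which is generated by central elements. If a module is killed by a power of $I$, then so is each element of its injective hull. This is the Artin--Rees property \cite[Ch.~13]{GW}.
\end{enumerate}
\end{Facts}

\section{Tensorial modules over a field}\label{sec:field}

In this section $\g$ is a finite dimensional Lie algebra over a field $F$. In the first two subsections $F$ is algebraically closed.

\subsection{Prime characteristic}\label{ssec:p}

Assume that $F$ has characteristic $p$, and put $U=U(\g)$. Let $\hat\g\subset U$ be the span of the elements $x^{p^j}$ with $x\in\g$ and $j\geq0$. This is a restricted Lie algebra with $u(\hat\g)=U$. Let $P$ be the image and $\fz$ the kernel of $\ad\colon\hat\g\to\gl(\g)$. Then $\fz$ is central in $U$, and the ideal $I=U\fz$ satisfies $U/I=u(P)$.

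\begin{Lemma}\label{lem:p}
\begin{enumerate}
\item $\BC(\g)$ consists of the finite dimensional modules killed by a power of $I$.
\item $\g$ has a faithful tensorial module.
\end{enumerate}
\end{Lemma}

\begin{Proof}
The ideal $I$ kills each $T^{a,b}$. By Facts~\ref{facts}, items 1 and 3, each finite dimensional $u(P)$-module is a subquotient of a sum of modules $T^{a,b}$. This proves item 1.

Let $C=u(\fz)$, with augmentation ideal $C^+$. By the restricted PBW theorem, $U$ is a free $C$-module on a basis which contains $1$ and lifts a basis of $u(P)$. Hence $I/I^2\cong u(P)\ot C^+/(C^+)^2$ is a free $u(P)$-module. Its rank is finite because $U$ is noetherian.

The module $U/I^2$ is faithful. For if $x\in\g\cap I^2$, then $\ad x=0$, so that $x\in\fz\cap(C^+)^2$. This space is spanned by the $p$-th powers of elements of $\fz$. Since $\fz$ is abelian and $F$ is perfect, $x=w^p$ for some $w\in\fz$. If $w\neq0$, then $w^p$ has PBW degree at least $p$, which is absurd. So $x=0$.

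A free $u(P)$-module of finite rank is a subquotient of a finite sum of modules $T^{a,b}$. Being projective and injective, it is a direct summand of that sum. Choose complements $N_1$ and $N_2$ in this way for $U/I$ and $I/I^2$. Then $U/I^2\oplus N_1\oplus N_2$ is faithful and tensorial.
\end{Proof}

\subsection{Characteristic zero}\label{ssec:0}

Assume that $F$ has characteristic zero. Fix a nonzero central element $z\in[\g,\g]$, and choose an ideal which is maximal among those not containing $z$. Let $\q$ be the quotient of $\g$ by this ideal, and write $z$ also for the image of $z$ in $\q$. Thus
\begin{equation}\label{eq:mono}
\text{every nonzero ideal of $\q$ contains $z$.}
\end{equation}

Let $H\subset\GL(\q)$ be the hull of $\ad\q$. It acts on $\q$ by automorphisms, stabilizes every ideal, and fixes $z$. We regard $H$-modules as $\q$-modules, and $\q$-modules as $\g$-modules. The word ``subtensorial'' always refers to $\g$.

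Let $X$ be the character group of $H$, written additively. Let $X_+$ be the submonoid of those $\chi$ for which the one-dimensional module $F_\chi$ is subtensorial.

\begin{Lemma}\label{lem:group}
$X_+$ is a subgroup of $X$.
\end{Lemma}

\begin{Proof}
For each ideal $\fb$ of $\q$, the module $(\q/\fb)^\ast$ embeds into $\g^\ast$. So its determinant $\chi_\fb$ lies in $X_+$. By the Jordan--H\"older theorem only finitely many characters $\chi_\fb$ occur. We claim that they generate $X\ot\Q$ as a convex cone.

Suppose not. Then some nonzero rational linear form on $X\ot\Q$ is $\leq0$ on all $\chi_\fb$. Write $H=L\ltimes H_u$ with $L$ reductive. After scaling, the form is the pairing with a nontrivial cocharacter $\lambda$ of the centre of $L$. This cocharacter defines a nontrivial grading $\q=\bigoplus_r\q_r$ for which all ideals are graded, $z\in\q_0$, and
\begin{equation}\label{eq:ineq}
\sum_r r\cdot\dim(\q/\fb)_r\geq0\qquad\text{for every ideal }\fb .
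\end{equation}

Put $\n=\{x\in\q\mid\ad x\in\Lie H_u\}$. This is an ideal, and it is nilpotent by Engel's theorem. Since $\lambda$ acts trivially on $\Lie H/\Lie H_u$, we have $\q_r\subset\n$ for $r\neq0$. In particular $\q=\q_0+\n$, and therefore $\fb=[\n,\n]+\q_{>0}$ is an ideal.

The quotient $\q/\fb$ is concentrated in degrees $\leq0$. By \eqref{eq:ineq} it is concentrated in degree $0$, which means that $\q_{<0}\subset[\n,\n]$. So the subalgebra $\n_{\geq0}$ maps onto $\n/[\n,\n]$. As $\n$ is nilpotent, it follows that $\n=\n_{\geq0}$, that is, $\q_{<0}=0$. Now $\q_{>0}$ is an ideal not containing $z$, so it vanishes by \eqref{eq:mono}. Thus the grading is trivial. This contradiction proves the claim.

Let $\chi\in X_+$. By the claim, $-m\chi\in X_+$ for some $m\geq1$. Hence $-\chi=-m\chi+(m-1)\chi$ lies in $X_+$.
\end{Proof}

Let $\BD$ be the category of finite dimensional $\q$-modules all of whose composition factors are $H$-modules. By Facts~\ref{facts}, item 2, it contains the finite dimensional $H$-modules. It is closed under subquotients, extensions, tensor products and duals.

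\begin{Lemma}\label{lem:D}
Every object of $\BD$ is subtensorial.
\end{Lemma}

\begin{Proof}
Let $\BD_+$ be the class of subtensorial objects of $\BD$, and let $N\in\BD_+$ have dimension $d\geq1$. Then $\Lambda^dN\cong F_\chi$ for some $\chi\in X_+$. By Lemma~\ref{lem:group},
\[
N^\ast\cong\Lambda^{d-1}N\ot F_{-\chi}
\]
lies in $\BD_+$. So $\BD_+$ is closed under duals. Being closed under submodules, it is then closed under quotients too. It contains $\q^\ast$, and hence it contains every finite dimensional $H$-module by Facts~\ref{facts}, item 1.

It remains to treat an exact sequence $0\to N'\to N\to N''\to0$ of $\q$-modules with $N',N''\in\BD_+$ and $N''\neq0$. Let $E\subset\Hom_F(N'',N)$ be the preimage of the line $F\cdot\mathrm{id}\subset\End_F(N'')$. It is an extension of $F=T^{0,0}$ by $\Hom_F(N'',N')$, and the latter embeds into a tensorial module $M$. The pushout of $E$ along this embedding is an extension of $F$ by $M$. So it is tensorial, and it contains $E$. Thus $E\in\BD_+$. The evaluation $E\ot N''\to N$ is surjective, and so $N\in\BD_+$.
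\end{Proof}

\begin{Lemma}\label{lem:z}
The element $z$ acts nontrivially on some object of $\BD$.
\end{Lemma}

\begin{Proof}
By Ado's theorem, $z$ acts nontrivially on some indecomposable finite dimensional $\q$-module $W$. This module is faithful by \eqref{eq:mono}. Since $z\in[\q,\q]$, its trace on $W$ is zero, so it does not act as a scalar. Hence $z$ acts nontrivially on $\End_F(W)$.

Let $\Gamma\subset\GL(W)$ be the hull of $\q$. It normalizes $\q$, and conjugation defines a surjection $\Gamma\to H$. The kernel $\Gamma_0$ consists of automorphisms of the $\q$-module $W$. By Fitting's lemma each of these is a scalar multiple of a unipotent operator. So $\Gamma_0$ acts on $\End_F(W)$ by unipotent operators. Being normal in $\Gamma$, it acts trivially on the composition factors. These are therefore $H$-modules, and $\End_F(W)\in\BD$.
\end{Proof}

\subsection{Consequences over an arbitrary field}

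\begin{Theorem}\label{thm:field}
Every finite dimensional Lie algebra $\g$ over a field has a faithful tensorial module.
\end{Theorem}

\begin{Proof}
By Remark~\ref{rem:scalars} we may assume that $F$ is algebraically closed, and by Lemma~\ref{lem:p} that it has characteristic zero. It suffices to find, for each nonzero $x\in\g$, a tensorial module on which $x$ acts nontrivially, since a finite sum of these will be faithful.

If $x$ is not central, take $\g$ itself. If $x\notin[\g,\g]$, choose a linear form which vanishes on $[\g,\g]$ but not on $x$, and take the corresponding extension of $F$ by $F$. In the remaining case apply Lemmas~\ref{lem:z} and~\ref{lem:D} with $z=x$.
\end{Proof}

\begin{Lemma}\label{lem:efface}
For $M\in\BC(\g)$ and $c\in H^2(\g,M)$ there is an embedding $M\to M'$ in $\BC(\g)$ which maps $c$ to zero.
\end{Lemma}

\begin{Proof}
Again we may assume that $F$ is algebraically closed.

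In characteristic $p$, let $E$ be the injective hull of the $U(\g)$-module $M$. By Facts~\ref{facts}, item 4, and Lemma~\ref{lem:p}, $E$ is a directed union of objects of $\BC(\g)$. Since $H^2(\g,E)=0$, the class $c$ dies in one of them.

In characteristic zero, let $0\to M\to\fe\to\g\to0$ be the abelian extension with class $c$. Choose a faithful tensorial $\fe$-module $W$, and let $\Gamma\subset\GL(W)$ be the hull of $\fe$. The abelian ideal $M$ acts by nilpotent operators on $\fe$, and hence on $W$. So $\exp M$ is a normal vector subgroup of $\Gamma$. The torsor $\Gamma\to\Gamma/\exp M$ has an affine base and is therefore trivial. Thus there is a morphism of varieties $r\colon\Gamma\to M$ with
\[
r(\exp(m)\gamma)=m+r(\gamma)\qquad(m\in M,\ \gamma\in\Gamma).
\]

Let $\Gamma$ act by right translation on the space of morphisms $\Gamma\to M$. Let $M''$ be the submodule of those which factor through $\Gamma/\exp M$. The group $\exp M$ acts trivially on $M''$, so $M''$ is a $\g$-module. We have $\gamma\cdot r-r\in M''$ for all $\gamma$. Differentiating gives a $1$-cocycle
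\[
\theta\colon\fe\to M'',\qquad\theta(x)=x\cdot r .
\]
For $m\in M$ one has $r(\gamma\exp m)=\gamma m\gamma^{-1}+r(\gamma)$. So $\theta(m)$ is the function $\gamma\mapsto\gamma m\gamma^{-1}$, and $\theta|_M$ is an embedding of $\g$-modules.

Let $M'\subset M''$ be a finite dimensional $\Gamma$-submodule containing $\theta(\fe)$. The embedding $M\to M'$ extends to a cocycle on $\fe$, and so it maps $c$ to zero. By Facts~\ref{facts}, item 1, $M'$ lies in $\BC(\fe)$. Each $T^{a,b}(\fe)$ is filtered by tensor products of $\g$, $M$ and their duals. Hence $M'\in\BC(\g)$.
\end{Proof}

\section{Modules over a ring}\label{sec:rings}

\subsection{Clearing denominators}

\begin{Lemma}\label{lem:clear}
Let $R$ be reduced with finitely many minimal primes, and let $K$ be the residue field at one of them. Let $\g$ be a Lie lattice and $W$ a tensorial $\g_K$-module. Then $W\cong V\ot_RK$ for some dualizable $\g$-module $V$.
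\end{Lemma}

\begin{Proof}
The total ring of fractions $Q$ of $R$ is the product of the residue fields at the minimal primes. So $K$ is a direct factor of $Q$.

Let the quotients of the filtration of $W$ be $M_1\ot K,\dots,M_l\ot K$, from the bottom up, where each $M_i$ is some $T^{a,b}(\g)$. Put $M=\bigoplus M_i$, with its action $\rho_0$. After splitting the filtration linearly, the action on $W=M\ot K$ becomes $\rho_0+\sum_{i<j}\nu_{ij}$, where
\[
\nu_{ij}\in\Hom_R(\g\ot M_j,M_i)\ot_RK .
\]
Extend the $\nu_{ij}$ by zero on the other factors of $Q$. Then $\rho_0+\sum\nu_{ij}$ is an action of $\g_Q$ on $M\ot Q$.

The modules $\Hom_R(\g\ot M_j,M_i)$ are projective, so they embed into their localizations. Choose a non-zero-divisor $s\in R$ such that each $s\nu_{ij}$ is defined over $R$. Conjugation by the automorphism which multiplies $M_i\ot Q$ by $s^{-i}$ turns the action into $\rho_0+\sum s^{j-i}\nu_{ij}$. This action preserves $M$ and makes it the required module $V$.
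\end{Proof}

\subsection{A Sweedler dual with injective coefficients}

Let $A$ be an artinian local ring with maximal ideal $\m$ and residue field $k$, and let $\g$ be a Lie lattice over $A$. Put $U=U(\g)$ and $U_k=U(\g_k)$. The ring $U$ is noetherian and free over $A$.

Let $\BC_A$ be the category of $U$-modules of finite length over $A$ whose composition factors lie in $\BC(\g_k)$. Call a $U$-module \emph{rational} if it is a union of submodules in $\BC_A$. Rational modules are closed under sums and subquotients. They are also closed under extensions, because $U$ is noetherian.

For an injective $A$-module $J$, the $U$-module $E=\Hom_A(U,J)$ is injective. Let $E^\circ$ be its largest rational submodule. This is the Sweedler dual of $U$ with coefficients in $J$, formed with the test class $\BC_A$.

\begin{Lemma}\label{lem:inj}
$E^\circ$ is an injective $A$-module.
\end{Lemma}

\begin{Proof}
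Let $E^\circ_0\subset E^\circ$ be the submodule killed by $\m$, and let $V\in\BC(\g_k)$. Since $U$ is $A$-flat, $\Ext^q_U(U_k,E^\circ)=\Ext^q_A(k,E^\circ)$. So the change of rings spectral sequence for $U\to U_k$ gives an exact sequence
\begin{equation}\label{eq:five}
\Ext^1_U(V,E^\circ)\to\Hom_{U_k}\bigl(V,\Ext^1_A(k,E^\circ)\bigr)\to\Ext^2_{U_k}(V,E^\circ_0).
\end{equation}

The quotient $E/E^\circ$ has no nonzero rational submodule, and $E$ is injective. Hence the first term of \eqref{eq:five} vanishes.

The last term is $H^2(\g_k,V^\ast\ot E^\circ_0)$. A class in this group comes from a class $c\in H^2(\g_k,M)$, for some submodule $M\subset V^\ast\ot E^\circ_0$ in $\BC(\g_k)$. Choose $M\to M'$ killing $c$, as in Lemma~\ref{lem:efface}. The adjoint map $V\ot M\to E^\circ_0\subset E$ extends to $V\ot M'$, since $E$ is injective. The image of this extension is rational and killed by $\m$, so it lies in $E^\circ_0$. Thus $M\to V^\ast\ot E^\circ_0$ factors through $M'$, and our class is zero.

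So the middle term of \eqref{eq:five} vanishes for every $V$. Computing with a resolution of $k$ by finite free $A$-modules shows that $\Ext^1_A(k,E^\circ)$ is a subquotient of a finite sum of copies of $E^\circ$. It is therefore rational, and hence zero. As $A$ is artinian local, $E^\circ$ is injective by Baer's criterion.
\end{Proof}

\begin{Proposition}\label{prop:artin}
$\g$ has a faithful module in $\BC_A$.
\end{Proposition}

\begin{Proof}
By Theorem~\ref{thm:field} there is a faithful $\g_k$-module $W\in\BC(\g_k)$. Embed the $A$-module $W$ into an injective module $J$. Then $W$ embeds into $E^\circ$ by $w\mapsto(u\mapsto uw)$.

We show that $E^\circ$ is faithful. Otherwise it is killed by a nonzero element $y$ of the socle of the free $A$-module $\g$. Write $y=\sum_ia_ix_i$, where the $a_i$ form a $k$-basis of the socle of $A$ and $x_i\in\g$. Fix an index $j$ and an element $w\in W$. By Lemma~\ref{lem:inj}, the linear map from the socle of $A$ to $E^\circ$ with $a_j\mapsto w$ and $a_i\mapsto0$ for $i\neq j$ extends to $A$. So there is $v\in E^\circ$ with $a_jv=w$ and $a_iv=0$ for $i\neq j$. Then $0=yv=x_jw$. As $W$ is faithful, every $x_j$ lies in $\m\g$. Hence $y=0$, a contradiction.

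Since $\g$ has finite length, some submodule of $E^\circ$ in $\BC_A$ is already faithful.
\end{Proof}

\subsection{An obstruction}

For $s\in R$ let $\g(s)$ be the free $R$-module with basis $t,x,y,u,v,z$ and brackets
\[
[t,x]=x,\qquad[t,y]=-y,\qquad[x,y]=z+st,\qquad[u,v]=z .
\]
All brackets of basis elements not determined by these are zero. The span of $t,x,y,z$ and the span of $u,v,z$ are Lie algebras with central element $z$, and $\g(s)$ is their central product. So $\g(s)$ is a Lie lattice.

\begin{Lemma}\label{lem:obs}
Let $D$ be an integral domain containing $\Q$, and let $0\neq s\in D$. For every dualizable $\g(s)$-module $(V,\rho)$ one has $\rho(z)\in s\End_D(V)$.
\end{Lemma}

\begin{Proof}
We work in $V\ot K$, of dimension $n$, where $K$ is the field of fractions of $D$. For every $m\geq1$ the operator $\rho(z)^m=[\rho(u),\rho(v)\rho(z)^{m-1}]$ has trace zero. So $\rho(z)$ is nilpotent.

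Put $h=t+s^{-1}z$. Then $(x,\,2h,\,2s^{-1}y)$ is an $\mathfrak{sl}_2$-triple, so $\rho(h)$ is diagonalizable with eigenvalues in $\frac12\mathbb Z$. Since $z$ is central,
\[
\rho(t)=\rho(h)-s^{-1}\rho(z)
\]
is the Jordan decomposition of $\rho(t)$. The eigenvalues are rational. So there is a polynomial $f\in\Q[Y]$ with $f\equiv a \pmod{(Y-a)^n}$ for each eigenvalue $a$, and then $\rho(h)=f(\rho(t))$. Consequently
\[
\rho(z)=s\,\bigl(f(\rho(t))-\rho(t)\bigr),
\]
and the second factor lies in $\End_D(V)$.
\end{Proof}

\section{The Ado--Iwasawa theorem over a ring}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item If $R$ is reduced with finitely many minimal primes, then every Lie lattice over $R$ embeds into some $\gl_n(R)$.
\item If $R$ is noetherian and has an embedded associated prime $\p$ of residue characteristic zero, then for a suitable $s\in R$ the Lie lattice $\g(s)$ embeds into no $\gl_n(R)$. In fact, one nonzero element of $\g(s)$ acts as zero on every dualizable module.
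\item If $R$ is noetherian, then every Lie lattice over $R$ has a faithful finite module.
\end{enumerate}
\end{Theorem}

\begin{Proof}
1. Let $K_1,\dots,K_m$ be the residue fields at the minimal primes. By Theorem~\ref{thm:field} and Lemma~\ref{lem:clear}, there are dualizable $\g$-modules $V_i$ such that $V_i\ot K_i$ is a faithful $\g_{K_i}$-module. The map $R\to\prod K_i$ is injective and $\g$ is projective, so $\g\to\prod\g_{K_i}$ is injective. Hence $\bigoplus V_i$ is faithful.

\smallskip
2. Choose a prime $\p'\subsetneq\p$, an element $s\in\p\setminus\p'$, and an element $r\in R$ with annihilator $\p$. The domain $D=R_\p/\p'R_\p$ contains $\Q$, and $s$ is a nonzero element of its maximal ideal.

Let $(V,\rho)$ be a dualizable $\g(s)$-module. By Lemma~\ref{lem:obs}, applied to $V\ot D$, the image of $\rho(z)$ in $\End_R(V)\ot k(\p)$ is zero. The module $\End_R(V)\ot R/\p$ is projective over the domain $R/\p$, so it embeds into $\End_R(V)\ot k(\p)$. Therefore $\rho(z)\in\p\End_R(V)$, and $\rho(rz)=0$. But $rz\neq0$.

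\smallskip
3. By primary decomposition there is an $n$ such that $R$ embeds into the product of the artinian rings $A=R_\p/\p^nR_\p$, where $\p$ runs over the finitely many associated primes. Then $\g$ embeds into the product of the $\g_A$. So it suffices to find, for each such $A$, a finite $\g$-module whose annihilator in $\g$ is contained in the kernel of $\g\to\g_A$.

Let $M\in\BC_A$ be a faithful $\g_A$-module, as in Proposition~\ref{prop:artin}. Each $x\in\g$ satisfies a monic equation over $R$ on each finite module $T^{a,b}(\g)$. It therefore does so on each composition factor of $M$, and hence on $M$.

Let $x_1,\dots,x_d$ generate the $R$-module $\g$, and let $B$ be the image of $U(\g)$ in $\End_A(M)$. The ordered monomials in the $x_i$ span $U(\g)$ over $R$. By the monic equations, those with bounded exponents span $B$. So $B$ is a finite $\g$-module under left multiplication. An element of $\g$ which kills $B$ kills $M$, and so it maps to zero in $\g_A$.
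\end{Proof}

A noetherian ring is \emph{generically reduced} if its localizations at the minimal primes are fields. Such a ring is reduced precisely when it has no embedded primes. In view of Remark~\ref{rem:dict}, items 1 and 2 of the theorem give:

\begin{Corollary}
For a generically reduced noetherian $\Q$-algebra $R$ the following are equivalent.
\begin{enumerate}
\item Every Lie lattice over $R$ embeds into some $\gl_n(R)$.
\item For every Lie lattice $\g$, the Sweedler dual $U(\g)^\circ$ separates the points of $\g$.
\item $R$ is reduced.
\end{enumerate}
\end{Corollary}

\begin{Examples}
\begin{enumerate}
\item Over $R=\Q[s,\varepsilon]/(s\varepsilon,\varepsilon^2)$, the element $\varepsilon z\in\g(s)$ lies in the kernel of every morphism $\g(s)\to\gl_n(R)$. Nevertheless $\g(s)$ has a faithful finite module. So projectivity cannot be added to item 3 of Theorem~\ref{thm:main}.
\item The finiteness assumption in item 1 cannot be dropped. The ring
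\[
R=\Q[s,e_1,e_2,\dots]/(se_i,\ e_ie_j\mid i\neq j)
\]
is reduced. Given $\rho\colon\g(s)\to\gl_n(R)$, apply Lemma~\ref{lem:obs} to the quotient $\Q[s]$ of $R$. It shows that the entries of $\rho(z)$ lie in the ideal $(s,e_1,\dots,e_m)$ for some $m$. Then $\rho(e_{m+1}z)=0$.
\item The embedding in item 1 cannot in general be chosen to remain injective on every fibre. By Lemma~\ref{lem:obs} this already fails for $\g(s)$ over $\Q[s]$, at the point $s=0$.
\end{enumerate}
\end{Examples}

\section*{Concluding remarks}

\subsection*{The role of the test class}
For Lemma~\ref{lem:clear} it would not be enough to know that the composition factors of a faithful module are subquotients of the $T^{a,b}$, since we have no projective forms of such subquotients over $R$. This is why Theorem~\ref{thm:field} is stated for tensorial modules, and why we had to prove that duals exist in Lemma~\ref{lem:D}. For finite modules only the integrality of the action matters, and there the larger class $\BC(\g)$ is sufficient.

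\subsection*{The remaining case}
We have not decided whether every Lie lattice over a non-reduced artinian $\Q$-algebra $A$ embeds into some $\gl_n(A)$, not even for the dual numbers. If $A$ is local and self-injective, the proof of Proposition~\ref{prop:artin} provides a faithful module $E^\circ$ which is free over $A$ and is a union of finite submodules. What is missing is a faithful module which is finite and free at the same time. The corresponding question for smooth affine group schemes was raised by Conrad \cite[Rem.~2.3.3]{Con}, and our results do not address it.

\end{document}
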